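\documentclass[a4paper,USenglish,cleveref,autoref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{Smallest Enclosing Disk Queries in Optimal Time}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Computational geometry}
\keywords{Range searching, smallest enclosing disk, self-adjusting search}

\DeclareMathOperator{\sed}{SED}
\DeclareMathOperator{\opt}{opt}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
We show how to store a set $S$ of $n$ points in the plane so that the smallest enclosing disk of the points in an axis-aligned query rectangle can be reported in $O(\log n)$ worst-case time, which is optimal. For any fixed $\eps>0$, the data structure uses $O(n\log^{\eps}n)$ space and is built deterministically in $O(n\log^{1+\eps}n)$ time. The best previous query times were $O(\log^4 n)$ deterministic and $O(\log^{5/2}n\log\log n)$ expected, both with $O(n\log^2 n)$ space and preprocessing time. Our main tool is a constant-size outer approximation of a point set that adjusts itself to the disk we are searching for.
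\end{abstract}

\section{Introduction}

The smallest enclosing disk $\sed(P)$ of a planar point set $P$ can be computed in linear time~\cite{megiddo,welzl}. We consider the query version of this problem: store a set $S$ of $n$ points so that $\sed(S\cap Q)$ can be reported quickly for any axis-aligned rectangle $Q$. A range tree splits $S\cap Q$ into few canonical sets. However, the disks of these sets do not determine the disk of their union, so a query has to search many sets at once.

\subparagraph{Earlier work.}
Brass et al.~\cite{brass} turned the canonical sets into convex polyhedra and applied Eppstein's method for optimizing over an intersection of polyhedra~\cite{eppstein}. Their query time is $O(\log^9 n)$. Khare et al.~\cite{khare} observed that only $O(\log n)$ canonical sets can contribute to the convex hull, and obtained $O(\log^6 n)$. The best bounds so far are due to Buchin, Krallmann, and Staals~\cite{bks}, who search centroid decompositions of farthest-point Voronoi diagrams. They answer a query in $O(\log^4 n)$ time, or in $O(\log^{5/2}n\log\log n)$ expected time. All these structures take $O(n\log^2 n)$ space and preprocessing time. Even for two canonical sets the search in~\cite{bks} takes $O(\log^2 n)$ time, as does that of Aronov et al.~\cite{aronov} for disks centered on a query line.

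\subparagraph{Our Results.}
We answer queries deterministically in $O(\log n)$ time, using $O(n\log^\eps n)$ space and $O(n\log^{1+\eps}n)$ preprocessing time (\autoref{thm:main}). This improves all three bounds of~\cite{bks}. The query time is optimal in the algebraic decision tree model, where deciding whether $S\cap Q$ is empty already takes $\Omega(\log n)$ time, regardless of preprocessing~\cite{benor}. We also find the smallest enclosing disk of any constant number of preprocessed sets in $O(\log n)$ time, however their hulls overlap (\autoref{cor:sets}). Unlike the method of~\cite{bks}, ours does not aim at simplicity: its constants are very large, and it needs constant-degree algebraic operations and bit packing.

The proof has two main ideas. First, we avoid nested binary searches. We replace each set by a few regions that contain it, compute the disk of these regions, and refine the at most three regions that determine this disk. If the disk is too large, one of the three refinements is useful, but we cannot tell which. A self-adjusting search makes the gain from a useful refinement outweigh the loss from the others. Second, we avoid spending $\Theta(\log n)$ time on each of $\Theta(\log n)$ canonical sets. A set of size $s$ can pay for a table that merges it with about $\log s$ of its neighbors, in every way in which a query may need them. The search costs of the merged groups then sum to $O(\log n)$.

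Several ingredients have close precedents. Searching a farthest-point Voronoi diagram through its centroid decomposition is the basis of~\cite{bks}. Our junction trees are a farthest-point analogue of the compact Voronoi diagrams of McAllister, Kirkpatrick, and Snoeyink~\cite{mks}, and we build them by a deletion process like Skyum's~\cite{skyum}. Making progress when only one of three decisions is known to be right is the theme of tentative prune-and-search~\cite{ks}. Our way of doing so is inspired by Clarkson's reweighting~\cite{clarkson} and by the move-to-root rule~\cite{am}.

\section{Preliminaries}

We work on a real RAM with $\Theta(\log n)$-bit integer words, on which semialgebraic problems of constant size are solved in constant time. The only real numbers in the data structure are the input coordinates and $O(1)$ further values. We fix $0<\eps\le 1$, and hidden constants may depend on $\eps$. By padding we assume that $n=2^L$ with $L\ge2$. We also assume that no two points share an $x$- or a $y$-coordinate; \autoref{app:omitted} removes this assumption. Collinear and cocircular points are allowed. Let $\BB$ be the bounding box of $S$.

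We use two standard tools, both built in linear time and with constant query time: lowest common ancestors (LCAs) in a $k$-node tree using $O(k)$ integers of $O(\log k)$ bits~\cite{bfc}, and rank and select in a vector of $k$ bits using $O(k)$ bits~\cite{clark}.

\subsection{Range trees and canonical cells}

Let $T_x$ and $T_y$ be perfect binary trees whose leaves are the points of $S$ in $x$- and in $y$-order. A \emph{box} is a pair $(u,v)$ of nodes $u\in T_x$ and $v\in T_y$, and $S(u,v)$ is the set of points below both nodes. Let $X_v$ be the array of the points below $v$, sorted by $x$-coordinate. Then $S(u,v)$ is a subarray of $X_v$, and to \emph{locate} the box is to find the ends of this subarray. The arrays $Y_u$ are defined and stored symmetrically. The following lemma is proved in \autoref{app:omitted}.

\begin{lemma}\label{lem:rangetree}
With $O(n\log^{\eps}n)$ space and $O(n\log^{1+\eps}n)$ preprocessing time we can do the following in constant time.
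\begin{enumerate}
\item[(a)] Return the point $X_v[r]$.
\item[(b)] Restrict a subarray of $X_v$ to the array of a child of $v$, or find the index of $X_v[r]$ in the array of the parent of $v$.
\item[(c)] Locate a box $(u,v)$, given the index in $X_v$ of one of its points.
\end{enumerate}
\end{lemma}

The $x$-range of a query $Q$ splits into at most $2L$ canonical nodes $u_1,u_2,\dots$ of $T_x$, from left to right, which we call \emph{columns}. Likewise, the $y$-range splits into \emph{rows} $v_1,v_2,\dots$, from bottom to top. The \emph{cells} $(u_i,v_j)$ partition $S\cap Q$. As in~\cite{khare,ohahn}, we keep only the cells on four staircases.

\begin{lemma}\label{lem:families}
In $O(\log n)$ time we can compute eight sequences of non-empty cells, called \emph{families}, that together contain all vertices of the convex hull of $S\cap Q$. Along a family, the column and row indices are monotone. Four families have distinct columns, and their cells are located in the arrays $X_v$. The other four have distinct rows, and their cells are located in the arrays $Y_u$.
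\end{lemma}
\begin{proof}
One of the four open quadrants at a hull vertex contains no point of $S\cap Q$. By symmetry, we treat the north-east quadrant. The vertex then lies in a non-empty cell $(u_i,v_j)$ such that all cells $(u_{i'},v_{j'})$ with $i'>i$ and $j'>j$ are empty. Let $m_j$ be the largest column index of a non-empty cell in the rows $v_j,v_{j+1},\dots$, or $1$ if there is none. The cells just described are the non-empty cells with $m_{j+1}\le i\le m_j$, and they form a monotone sequence. Those with $i=m_j$ have distinct rows, and the others have distinct columns.

Descending $T_y$ with \autoref{lem:rangetree}(b), we find the subarray $X_{v_j}\cap Q$ for all rows in $O(L)$ total time. We process the rows from top to bottom. The last entry of the subarray yields $m_j$, by scanning the columns from $m_{j+1}$ onward. We then scan back from $m_j$ to $m_{j+1}$. If the last remaining entry lies in the current column, we locate its cell by \autoref{lem:rangetree}(c) and remove this cell from the subarray. Row $v_j$ takes $O(1+m_j-m_{j+1})$ time, which sums to $O(L)$. Exchanging the axes locates the same cells in the arrays $Y_u$.
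\end{proof}

\subsection{Domes}

It is convenient to treat the upper and the lower half of a disk separately. For a center $o=(\xi,t)$ and a point $p=(x_p,y_p)$ let
\[
\varphi_o(p)=(x_p-\xi)^2+\max\{0,\,y_p-t\}^2 .
\]
The \emph{dome} $D=\{p:\varphi_o(p)\le\rho\}$ is the disk with center $o$ and squared radius $\rho$, together with everything below it. We write $D^\circ$ for its interior and call $t(D)=t$ its \emph{height}. Throughout, \emph{all domes have height at least $t_0$}, the height of the bottom side of $\BB$. A dome \emph{touches} a set if it contains the set and has a point of the set on its boundary.

Rotating the definition gives four \emph{orientations}. A disk centered in $\BB$ is the intersection of its upper and lower domes, and also of its left and right domes. We state everything for upper domes.

\begin{lemma}\label{lem:cross}
Let $D\ne D'$ be domes with $t(D)\le t(D')$, and let $p,q\in D'\setminus D^\circ$. Then every point $z\in D$ with $x_p<x_z<x_q$ lies in the interior of $D'$.
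\end{lemma}
\begin{proof}
Let $D$ have center $o=(\xi,t)$ and squared radius $\rho$, and use primes for $D'$. The upper boundary of $D'$ is the graph of $\alpha(x)=t'+\sqrt{\rho'-(x-\xi')^2}$. Let $f(x)=\varphi_o(x,\alpha(x))-\rho$. As $\alpha(x)\ge t'\ge t$, expanding gives
\[
f(x)=(x-\xi)^2-(x-\xi')^2+\rho'-\rho+(t'-t)^2+2(t'-t)(\alpha(x)-t').
\]
So $f$ is strictly concave if $t<t'$, and it is affine and not identically zero if $t=t'$. Since $\varphi_o$ is non-decreasing in $y$, we have $f(x_p)\ge0$ and $f(x_q)\ge0$. Hence $f(x_z)>0$. If $z$ were not interior to $D'$, then $y_z\ge\alpha(x_z)$ and thus $\varphi_o(z)>\rho$, a contradiction.
\end{proof}

For non-empty compact sets we write $A<C$ if all of $A$ lies strictly to the left of all of $C$. Fix a height $t$ and let $F_A(\xi)=\max_{p\in A}\varphi_{(\xi,t)}(p)$. Then $F_A(\xi)-\xi^2$ is a maximum of affine functions with slopes $-2x_p$. So if $A<C$, the difference $F_A-F_C$ increases strictly from $-\infty$ to $\infty$. Its unique zero $\xi_{AC}$ depends continuously on $t$. Thus exactly one dome of height $t$ touches both $A$ and $C$; we call it their \emph{bridge} at height $t$.

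For $A<M<C$, the \emph{junction} of $A,M,C$ is the lowest bridge of $A$ and $C$ that contains $M$. It exists, because for large $t$ the function $\varphi_{(\xi,t)}$ depends only on $x$ on these sets. Continuity and \autoref{lem:cross} give the two parts of the following observation.

\begin{observation}\label{obs:junction}
Let $J$ be the junction of $A<M<C$. If $t(J)>t_0$, then $J$ touches $M$. Every dome $D\supseteq A\cup C$ with $t(D)\ge t(J)$ contains $M$, and $M\subseteq D^\circ$ if $t(D)>t(J)$.
\end{observation}

\section{Answering a query}

All our searches access a point set through the following interface. The \emph{slab} of a set $P\subseteq S$ is the part of $\BB$ between the vertical lines through its leftmost and rightmost points.

\begin{definition}
A \emph{cover} of $P$ with \emph{slack} $h\ge1$ is a data structure that at any time \emph{exposes} $O(1)$ compact semialgebraic regions of constant complexity. These lie in the slab of $P$, and their union contains $P$. In a \emph{step}, the user selects up to three exposed regions, and the cover updates itself in $O(1)$ time. For every dome $D\supseteq P$ we require the following.
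\begin{enumerate}
\item[(C1)] If $N$ regions are selected in a sequence of steps from the initial state, then at most $N/16+h$ of them are not contained in $D$.
\item[(C2)] Given $D$, we can find in $O(h)$ time a point of $P$ on the boundary of $D$, or report that there is none. The answer depends only on $D$.
\end{enumerate}
\end{definition}

The steps do not know $D$, so (C1) is a guarantee for all enclosing domes at once. A single point has a cover with slack $1$, which exposes the point itself. Whenever a procedure has finished with a cover, we undo its steps, within the same time bound.

In \autoref{sec:opt} and \autoref{sec:junction} we use covers to find disks and junctions. In \autoref{sec:merge} we merge covers of separated sets. In \autoref{sec:runs} we show that a family from \autoref{lem:families} has a few covers of total slack $O(\log n)$, and \autoref{sec:together} combines these results.

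\subsection{Determining the disk from covers}\label{sec:opt}

We consider disks centered in $\BB$, and order them lexicographically by squared radius and center coordinates; we write $\prec$ for this order. A \emph{constraint} is a compact set with an orientation. A disk satisfies it if its dome of that orientation contains the set. For a finite set of constraints, let $\opt$ denote the $\prec$-smallest disk that satisfies all of them.

Since $\varphi_o(p)$ is convex in $o$, each constraint defines a closed convex set of parameters $(\rho,o)\in\R^3$. The parameters of the disks that precede $\opt$ also form a convex set. By Helly's theorem, some at most three of the constraints therefore have the same $\opt$.

\begin{lemma}\label{lem:opt}
Given $k$ point sets, each with an orientation and a cover for that orientation, we can compute their $\opt$ in $O(H+k^6)$ time, where $H$ is the sum of the slacks.
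\end{lemma}
\begin{proof}
Let $E^*$ be the disk we seek. Let $K\le k^3$ be the number of triples of covers; if $k<3$, all covers form a single triple. In a \emph{round} for a triple $\tau$ we compute the $\opt$, say $E$, of the regions exposed by its covers. We then select at most three regions that have the same $\opt$. This takes $O(1)$ time. If $E\succ E^*$, then $E^*$ violates one of the selected regions.

Let $U_\tau$ be the $\prec$-smallest disk computed for $\tau$ so far, initially $\infty$. A \emph{batch} finds a triple with the largest $U_\tau$ and performs $K$ rounds for it. The covers keep their state from batch to batch. We run $N=\lceil 2K+2H/K\rceil$ batches, in $O(K^2+H)$ time, and return the largest $U_\tau$.

Some triple of sets has $\opt$ equal to $E^*$. Its regions contain its sets, so it always has $U_\tau\succeq E^*$. It remains to rule out that the largest $U_\tau$ is $\succ E^*$ at the end. In that case every batch starts with $U_\tau\succ E^*$. A batch that computes a disk $\preceq E^*$ is then the last one for its triple, so there are at most $K$ such batches. Every round of every other batch selects a region violated by $E^*$. Applying (C1) to the domes of $E^*$ gives
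\[
(N-K)K\le \tfrac{3}{16}NK+H ,
\]
which contradicts $NK\ge2(K^2+H)$.
\end{proof}

\subsection{Finding junctions}\label{sec:junction}

\begin{lemma}\label{lem:junction}
Given covers of $A<M<C$ with slack at most $h$, we can compute the junction $J$ of $A,M,C$ in $O(h)$ time.
\end{lemma}
\begin{proof}
Let $\hat A<\hat M<\hat C$ be the unions of the regions exposed by the three covers. In a round we compute their junction $\hat J$ in $O(1)$ time. We pick points $z_A\in\hat A$ and $z_C\in\hat C$ on the boundary of $\hat J$, and also such a point $z_M\in\hat M$ if $t(\hat J)>t_0$. For each picked point we select a region containing it.

We claim that $\hat J=J$ if all picked points lie in $J$. Let $a\in A$ and $c\in C$ lie on the boundary of $J$. Then $a,c\in\hat J\setminus J^\circ$, while $z_A,z_C\in J\setminus\hat J^\circ$.
\begin{itemize}
\item If $t(\hat J)<t(J)$, then \autoref{lem:cross} gives $M\subseteq J^\circ$. But $t(J)>t_0$, so $J$ touches $M$.
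\item If $t(J)<t(\hat J)$, then $z_M$ was picked, and \autoref{lem:cross} puts it in the interior of $\hat J$. But it lies on the boundary.
\end{itemize}
So the heights are equal. The difference between the functions $\varphi_o-\rho$ of $\hat J$ and of $J$ is then an affine function of $x$. It is non-negative at $z_A$ and $z_C$, and non-positive at $a$ and $c$. Hence it has a zero in the $x$-range of $A$ and another in that of $C$. It vanishes identically, which proves the claim.

We run $N=12\lceil h\rceil+1$ rounds. By (C1) for the dome $J$, at most $3(N/16+h)<N/2$ of them select a region not contained in $J$. Thus $J$ is the majority among the computed domes, and we find it in $O(N)$ time by median selection.
\end{proof}

\subsection{Merging covers}\label{sec:merge}

The goal of this subsection is the following lemma. We nest it at most four levels deep, so the growth of the hidden constants from one level to the next is harmless.

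\begin{lemma}\label{lem:merge}
Let $G_1<\dots<G_k$ have covers with slack at most $h$. In $O(k(h+\log k))$ time we can build a cover with slack $O(h+\log k)$ of a set $P\subseteq\bigcup_iG_i$ that is contained in the same domes as $\bigcup_iG_i$. It uses $O(k)$ space in addition to the given covers.
\end{lemma}

In later sections only the enclosing domes matter, so there we simply speak of a cover of the union. We may assume $k\ge2$.

\subparagraph{The junction tree.}
Keep the sets in a list from left to right. As long as three consecutive sets have a junction of height $t_0$, delete the middle one. With a stack, as in Graham's scan, this takes $O(k)$ junction computations. By \autoref{obs:junction} the deletions do not change the enclosing domes. Let $P$ be the union of the remaining sets, and rename them $G_1,\dots,G_k$.

Now repeatedly take the three consecutive sets with the lowest junction, record this junction, and delete the middle set, until two sets remain. With a heap and \autoref{lem:junction} this takes $O(k(h+\log k))$ time.

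\begin{lemma}\label{lem:sweep}
The heights of the recorded junctions exceed $t_0$ and are non-decreasing. Every recorded junction contains $P$.
\end{lemma}
\begin{proof}
Fix $t>t_0$, and write $F_i$ and $\xi_{ij}$ for $F_{G_i}$ and $\xi_{G_iG_j}$ at this height. Let $i<j<l$. By \autoref{obs:junction}, the junction of $G_i,G_j,G_l$ has height at least $t$ if and only if $G_j$ is not interior to the bridge of $G_i$ and $G_l$ at height $t$. This means that $F_j\ge F_i=F_l$ at $\xi_{il}$, that is, $\xi_{ij}\ge\xi_{il}\ge\xi_{jl}$. Otherwise $\xi_{ij}<\xi_{il}<\xi_{jl}$. So the height is at least $t$ if and only if $\xi_{ij}\ge\xi_{jl}$. If the height is exactly $t$, then $\xi_{ij}=\xi_{il}=\xi_{jl}$.

The first recorded height exceeds $t_0$. Consider a deletion of $G_j$ between $G_i$ and $G_l$, with junction $J$ of height $t>t_0$. As $J$ is lowest, the values $\xi$ of consecutive pairs are non-increasing along the list. The deletion replaces two equal values by one, so this remains true, and no later junction is lower than $t$. Moreover, at $\xi=\xi_{ij}$ the values $F_m(\xi)$ along the list are non-decreasing up to $G_j$ and non-increasing from there on. Hence $J$ contains all sets in the list. By \autoref{obs:junction}, applied in reverse order of deletion, it also contains the sets deleted earlier.
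\end{proof}

The \emph{junction tree} $T$ has an edge for every pair of sets that are consecutive at some time, and a node for every recorded junction. If the node $w$ deletes $G_j$ between $G_i$ and $G_l$, its \emph{left}, \emph{right}, and \emph{upper} edges are $(G_i,G_j)$, $(G_j,G_l)$, and $(G_i,G_l)$. The initial pairs have no lower endpoint, and the top edge $(G_1,G_k)$ has no upper endpoint. Seen from $w$, every edge and every other node lies in one of the three \emph{directions} left, right, and up.

The junction $J_w$ of $w$ touches all three sets. Using (C2) we find \emph{pins} $a_w\in G_i$, $b_w\in G_j$, and $c_w\in G_l$ on its boundary. The pins define an open \emph{zone} for each direction. The left zone is the vertical strip between $a_w$ and $b_w$, and the right zone is the strip between $b_w$ and $c_w$. The upper zone consists of all points left of $a_w$ or right of $c_w$.

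\begin{lemma}\label{lem:tree}
Let $p\in P$, and let $D\supseteq P$ be a dome.
\begin{enumerate}
\item[(i)] There is an edge $e(p)$, one of whose two sets contains $p$, such that for every node $w$ the point $p$ is a pin of $w$ or lies in the zone of $w$ in the direction of $e(p)$.
\item[(ii)] If $J_w\ne D$, then $J_w\setminus D^\circ$ meets at most one zone of $w$.
\item[(iii)] There is an edge $e(D)$ such that, for every node $w$, the set $J_w\setminus D$ can meet only the zone of $w$ in the direction of $e(D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first prove a nesting property. Let $w$ be a child of $w'$, let $Z$ be the zone of $w'$ in the direction of $w$, and let $\sigma$ be the open strip between $a_w$ and $c_w$. Then
\begin{equation}\label{eq:nest}
\sigma\subseteq Z\qquad\text{and}\qquad J_w\cap\sigma\subseteq J_{w'} .
\end{equation}
The two pins that bound $Z$ lie in the same sets as $a_w$ and $c_w$. If $J_w=J_{w'}$, they equal $a_w$ and $c_w$ by (C2). Otherwise, \autoref{lem:sweep} and \autoref{lem:cross} show that $J_w\cap\sigma$ is interior to $J_{w'}$. The pins of $w'$ lie in $J_w$ and on the boundary of $J_{w'}$, so they avoid $\sigma$. This proves~\eqref{eq:nest}.

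(i) Descend from the top edge. At a node $w$, go left if $x_{a_w}\le x_p\le x_{b_w}$, and go right if $x_{b_w}<x_p\le x_{c_w}$. Otherwise stop at the upper edge of $w$. Also stop at an edge without lower endpoint. Let $e(p)=(G_i,G_l)$ be the final edge. The descent ensures $p\in G_i\cup\dots\cup G_l$. Either $l=i+1$, or $p$ lies left of a pin in $G_i$ or right of a pin in $G_l$. Hence $p\in G_i\cup G_l$. If $p$ lies in the left or right zone of some node $w$, then by~\eqref{eq:nest} the descent reaches $w$ and continues in that direction. If $p$ lies in the upper zone of $w$, the descent does not pass through $w$.

(ii) If $t(J_w)\le t(D)$, then \autoref{lem:cross}, applied to $a_w$ and $c_w$, shows that $J_w\setminus D^\circ$ misses the left and right zones. Let $t(D)<t(J_w)$. If $J_w\setminus D^\circ$ had points in two zones, a pin would lie strictly between them in $x$-order. This pin is in $D$, so by \autoref{lem:cross} it would be interior to $J_w$, which is false.

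(iii) Descend from the top edge. At a node $w$, go left or right if $J_w\setminus D$ meets the corresponding zone, and otherwise stop as in (i). By (ii) this is well defined. Let $e(D)$ be the final edge. If $J_w\setminus D$ meets the left or right zone of some node $w$, then by~\eqref{eq:nest} the same point directs the descent from the top to $w$, and onward in that direction. If it meets the upper zone, then by (ii) the descent does not pass through $w$.
\end{proof}

The \emph{sector} of $w$ in a given direction is the closure of the part of $J_w$ in that zone, together with the three pins. By \autoref{lem:tree}, a point $p\in P$ lies in all sectors that point toward $e(p)$, and a dome $D\supseteq P$ contains all sectors that do not point toward $e(D)$.

\subparagraph{A self-adjusting search.}
A \emph{search graph} is a directed acyclic graph with a start vertex. Every sink is labeled by an edge of $T$. Every other vertex is labeled by a node $w$ of $T$ and has one outgoing arc for each direction. The \emph{route} of an edge $e$ begins at the start vertex and always takes the direction of $e$. We require that it ends at a sink labeled $e$. The initial search graph is the centroid decomposition of $T$, in which routes have length at most $\log_2k+1$. We also prepare $T$ for LCA queries.

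Consider the paths from the start vertex that either reach a sink within $160$ arcs (\emph{finished} paths), or have $160$ arcs and do not reach a sink (\emph{unfinished} paths). For such a path $\pi$, let $R(\pi)$ be the intersection of the slab of $P$ with the sectors along $\pi$. If $\pi$ is unfinished, the new cover exposes $R(\pi)$. If $\pi$ ends at a sink $(G_i,G_l)$, it exposes $R(\pi)\cap R'$ for every region $R'$ currently exposed by the cover of $G_i$ or of $G_l$. Following the route of $e(p)$ shows that every $p\in P$ lies in an exposed region.

A step works as follows. For a selected region $R(\pi)\cap R'$ we select $R'$ in the cover that exposed it. If unfinished paths are selected, we add shortcuts to their ends, as described next.

Let $W$ be the closure under LCAs of the set of nodes tested on the at most three selected unfinished paths. Then $|W|<2\cdot3\cdot160=960$. Join every node of $W$ to its nearest proper ancestor in $W$. Since $W$ is closed under LCAs, removing a node $w$ splits this tree into the sets of nodes of $W$ in the three directions from $w$. Its centroid decomposition is thus a decision tree of depth at most $10$. This decision tree determines the direction of an edge $e$ from \emph{every} node of $W$. Indeed, if a test at $w$ discards $w'$, then $e$ lies in the same direction from $w'$ as $w$ does.

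We add this decision tree to the search graph and make its root the new start vertex. An outcome that agrees with all directions on a selected path leads to the end of that path. Every other outcome leads to the old start vertex. This takes $O(1)$ time, and the result is again a search graph. Every route becomes at most $10$ arcs longer, and a route that began with a selected path also loses the $160$ arcs of that path.

\begin{proof}[Proof of \autoref{lem:merge}]
It remains to verify (C1) and (C2). Fix a dome $D\supseteq P$. At any time, exactly one of the finished and unfinished paths follows the route of $e(D)$. Every other path uses a sector that does not point toward $e(D)$, so its regions lie in $D$.

Suppose $N$ regions are selected, and $N_0$ of them belong to unfinished paths. Whenever one of the latter is not contained in $D$, the route of $e(D)$ loses $160$ arcs. In total this route gains at most $10N_0$ arcs. So there are at most $(10N_0+\log_2k+1)/160$ such selections. Any other selected region not contained in $D$ corresponds to its own selection of a region $R'\not\subseteq D$ in one of the two covers of $e(D)$. There are at most $(N-N_0)/16+2h$ of these. Hence (C1) holds with slack $2h+\log_2k+1$.

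For (C2), descend the centroid decomposition of $T$. If a pin of the current node $w$ lies on the boundary of $D$, return it. Otherwise $J_w\ne D$, and any point $p\in P$ on the boundary of $D$ lies in $J_w\setminus D^\circ$. By \autoref{lem:tree}(i) and (ii), the direction of $e(p)$ is that of the only zone met by $J_w\setminus D^\circ$. Follow this direction, or report that there is no such point if no zone is met. At a sink, apply (C2) to its two sets. This takes $O(h+\log k)$ time.
\end{proof}

Applying \autoref{lem:merge} to single points, for upper and for lower domes, and then \autoref{lem:opt} gives the following.

\begin{corollary}\label{cor:sets}
Any non-empty subset $P\subseteq S$ can be preprocessed in $O(1+|P|\log|P|)$ time and $O(|P|)$ space, so that the smallest enclosing disk of the union of $m$ such subsets $P_1,\dots,P_m$ can be found in $O(m^6+\sum_i\log|P_i|)$ time.
\end{corollary}

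\subsection{Grouping the canonical cells}\label{sec:runs}

We now treat a family with distinct columns, ordered from left to right. Let $\delta=\eps/44$ and
\[
\lambda(s)=\lceil\delta\log_2(sL)\rceil .
\]
Call a box $(u,v)$ \emph{branching} if $S(u,v)$ has points below both children of $u$. Every set $S(u,v)$ with at least two points is the set of exactly one branching box $(u',v)$. The branching boxes of $v$ correspond to the gaps between consecutive entries of $X_v$, namely to the gaps between their two halves. We index them by these gaps. For a located box we find the gap in $O(1)$ time: take the LCA in $T_x$ of its first and last points, and locate the left child.

There are $O(nL)$ branching boxes. A point lies in $O(L^2)$ boxes, so their total size is $O(nL^2)$. We precompute three kinds of covers with \autoref{lem:merge}.

\subparagraph{Blocks.}
Let $g$ be the smallest power of two that is at least $L^2$. A \emph{block} is an aligned subarray of some $X_v$ whose length is a power of two and at most $g$. For every block we merge the covers of its points. The blocks have total size $O(nL\log L)$, so this takes $O(nL\log^2L)$ time.

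\subparagraph{Boxes.}
A branching box of size $s$ splits into $O(s/L^2+\log L)$ blocks, whose covers we merge. The resulting cover has slack $O(\log s)$ and is built in $O(s/L+\lambda(s)^2)$ time.

\subparagraph{Tables.}
A \emph{word} is a sequence of instructions that move a pair of nodes, one in $T_x$ and one in $T_y$. There are seven instructions: move to the parent, the left child, or the right child in either tree, and \emph{mark} the current box. For a branching box $(u,v)$ of size $s$ we execute all words of length at most $7\lambda(s)$, starting at $(u,v)$. A word is \emph{valid} if it stays in the subtrees of $u$ and $v$, and it marks non-empty boxes whose $T_x$-nodes have disjoint subtrees, in left-to-right order. For each valid word we merge the covers of the marked boxes. We store the results in an array indexed by the words, read as numbers in base~$8$.

The array has $2^{21\lambda(s)}=O((sL)^{21\delta})$ entries. We locate a marked box in $O(\lambda(s))$ time by descending from $(u,v)$. For this we use \autoref{lem:rangetree}(b) in $T_y$, and \autoref{lem:rangetree}(c) on the first or last point in $T_x$. An entry thus takes $O(\lambda(s)^2)$ time, and the table takes $O((sL)^{22\delta})$ time.

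Since $s^\gamma\le L^\gamma(1+s/L)$ for $0<\gamma\le1$, summing over the branching boxes gives
\begin{equation}\label{eq:sum}
\sum\bigl(s/L+(sL)^{22\delta}\bigr)=O(L^{44\delta})\sum(1+s/L)=O(nL^{1+\eps}).
\end{equation}
Hence all covers are built in $O(nL^{1+\eps})$ time and space.

\begin{lemma}\label{lem:runs}
Given a family with distinct columns, in $O(L)$ time we can partition its cells into $O(\log L)$ classes and obtain a cover for the points of each class. The total slack is $O(L)$.
\end{lemma}
\begin{proof}
Walk from each cell of the family to the next along shortest paths in $T_x$ and $T_y$, one tree edge at a time. The \emph{position} of a cell is the number of moves made before reaching it. The root paths of the columns and rows have $O(L)$ edges in total. By monotonicity each is traversed at most twice, so all positions are $O(L)$.

Give a cell of size $s$ the \emph{reach} $\lambda(s)$, and sort the cells by decreasing reach with counting sort. Process them in this order. A cell that is still unassigned becomes a \emph{leader}. If its position is $r$ and its reach is $\lambda$, its \emph{window} is $[r-\lambda,r+\lambda]$, and all unassigned cells with positions in the window form its \emph{run}.

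A later leader lies outside this window and has reach at most $\lambda$. This has two consequences. First, its run lies entirely on one side of this window, so runs do not interleave. Second, the open intervals $(r-\lambda/2,r+\lambda/2)$ of the leaders are disjoint. As every reach is $O(L)$, we obtain
\begin{equation}\label{eq:reach}
\sum_{\text{leaders}}\lambda=O(L).
\end{equation}

Consider a run whose leader has reach $\lambda$. It has at most $2\lambda+1$ cells. Each has reach at most $\lambda$, and thus a cover with slack $O(\lambda)$. If there is just one cell, we use its cover. Otherwise let $u$ be the LCA of the columns of the run, and $v$ the LCA of its rows. The box $(u,v)$ is branching. It contains the leader, so its size $s$ satisfies $\lambda(s)\ge\lambda$.

The walk through the run has at most $2\lambda$ moves, and it visits $u$ in $T_x$ and $v$ in $T_y$. So the first cell is at most $2\lambda$ moves away from $(u,v)$. Including the marks, a valid word of length at most $6\lambda+1\le7\lambda(s)$ therefore describes the run. We locate $(u,v)$ in $O(\lambda)$ time, by following one point of the first cell up to $X_v$ and applying \autoref{lem:rangetree}(c). Its table then holds a cover of the run with slack $O(\lambda)$. By~\eqref{eq:reach}, forming the runs and finding their covers takes $O(L)$ time.

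Finally, class $j$ consists of the runs whose leaders have reach in $[2^j,2^{j+1})$. There are $O(\log L)$ classes. If class $j$ has $k_j\ge1$ runs, then $\log k_j=O(\log L)=O(2^j)$, because every reach is at least $\delta\log_2L$. So \autoref{lem:merge} merges the runs of the class in $O(k_j2^j)$ time into a cover with slack $O(2^j)$. By~\eqref{eq:reach}, both quantities sum to $O(L)$.
\end{proof}

\subsection{Putting things together}\label{sec:together}

Given $Q$, we compute the eight families of \autoref{lem:families}. If they are all empty, so is $S\cap Q$. Otherwise we apply \autoref{lem:runs} twice to each family: with upper and lower domes if its columns are distinct, and with left and right domes if its rows are distinct. Each of these sixteen applications uses its own copy of the precomputed covers, so no two of the resulting covers share any state. The merges are nested four levels deep: blocks, boxes, runs, and classes.

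We obtain $k=O(\log L)$ covers of total slack $H=O(L)$. A disk centered in $\BB$ satisfies all their constraints if and only if it contains the points of all families, that is, if and only if it contains $S\cap Q$. The center of $\sed(S\cap Q)$ lies in $\BB$, so this disk is their $\opt$. By \autoref{lem:opt} we find it in $O(L+\log^6L)=O(\log n)$ time.

\begin{theorem}\label{thm:time}
A set of $n$ points in the plane can be preprocessed deterministically in $O(n\log^{1+\eps}n)$ time and space, so that the smallest enclosing disk of the points in an axis-aligned query rectangle can be found in $O(\log n)$ worst-case time.
\end{theorem}

\section{Reducing the space}

A precomputed cover refers only to points of its own block or box. This lets us save a logarithmic factor by writing all references in local terms.

A cover that merges $k$ sets consists of $O(k)$ integers. They describe the junction tree, its centroid decomposition and LCA structure, the slack, the merged sets, the pins, the two extreme points, and the current start vertex. We do not store the domes $J_w$. By \autoref{lem:cross} only one dome has three given pins on its boundary, so we recompute it in $O(1)$ time.

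Whenever we use the cover of a block or a box we know its subarray, and whenever we use a table entry we know the subarrays of the cells of the run. We can therefore encode the references as follows.
\begin{itemize}
\item A merged set is given by its offset and length within the block or box, or by its number within the run.
\item A point is given by the number of the merged set containing it and its offset in the subarray of that set. \autoref{lem:rangetree}(a) retrieves its coordinates.
\item The start vertex is either the initial one or one of the $O(L)$ vertices created during the current query, which we keep in a scratch array. It takes $O(\log L)$ bits.
\end{itemize}

Every integer now has $O(\log L)$ bits in a block, and $O(\log(sL))$ bits in the cover or table of a branching box of size $s$. The blocks take $O(nL\log^2L)$ bits. The cover and the table of a branching box take $O(s/L+(sL)^{22\delta})$ bits, where all entries of a table are padded to the same length. By~\eqref{eq:sum} the total is $O(nL^{1+\eps})$ bits, which is $O(nL^\eps)$ words.

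It remains to address these records. For every depth of $T_y$, concatenate the arrays $X_v$ of that depth. Blocks are then numbered by depth, length, and position, and branching boxes by depth and gap. We concatenate the $O(nL)$ records in this order, with a one-bit dummy for each unused number, and mark their beginnings in a bit vector. A select query finds any record in constant time. Together with \autoref{lem:rangetree}, this yields our main result.

\begin{theorem}\label{thm:main}
Let $S$ be a set of $n$ points in the plane, and let $\eps>0$ be fixed. In $O(n\log^{1+\eps}n)$ deterministic time we can build a data structure of size $O(n\log^\eps n)$ that reports $\sed(S\cap Q)$ for any axis-aligned rectangle $Q$ in $O(\log n)$ worst-case time.
\end{theorem}

We do not know whether the same query time can be achieved with linear space.

\appendix
\section{Omitted Proofs}\label{app:omitted}

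\begin{proof}[Proof of \autoref{lem:rangetree}]
Part (a) is the ball-inheritance problem, which goes back to Chazelle~\cite{chazelle}. It can be solved with $O(n\log^\eps n)$ words and $O(1)$ query time~\cite[Section~2.1]{clp}, and the structure can be built deterministically within our time bound; see~\cite{ghn}. For (b), store one bit per entry of $X_v$ that tells which child contains the point, and use rank and select. This takes $O(nL)$ bits.

For (c), concatenate the arrays of one depth of $T_y$. Label each gap between consecutive entries with the depth of their LCA in $T_x$, and label the array boundaries with $-1$. The ends of $S(u,v)$ are the nearest gaps on either side of the given entry whose labels are smaller than the depth of $u$.

Let $f=\lceil\sqrt L\rceil$, and group the labels into nested chunks of lengths $f$, $f^2$, $f^3$, and $f^4$. Each chunk stores the minima of its $f$ parts in $O(f\log L)=o(L)$ bits. A universal table of size $o(n)$ therefore finds, in constant time, the nearest part on a given side of a given part whose minimum is below a threshold. Going up and down the four levels answers the query, unless the answer lies outside the current largest chunk. For that case, each largest chunk stores the answers to its left and right for all $L+1$ thresholds. As $f^4\ge L^2$, this adds $O(1)$ bits per label. Over all depths we use $O(n\log L)$ words and $O(nL)$ preprocessing time.
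\end{proof}

\subparagraph{Equal coordinates.}
If coordinates repeat, order the leaves of $T_x$ lexicographically by $(x,y)$ and those of $T_y$ by $(y,x)$. A query rectangle is still a pair of leaf intervals. For a sufficiently small $\theta\in(0,1)$, computed from $\BB$ and the smallest non-zero coordinate difference, these are the orders of the linear functions $x+\theta y$ and $y+\theta x$. Both functions are injective on $S$. The quadrant argument in \autoref{lem:families} holds in the affine coordinate system that they form.

For families with distinct columns, we define domes in an orthonormal frame whose horizontal axis has direction $(1,\theta)$, and we let $t_0$ be the lowest height of $\BB$ in that frame. Families with distinct rows use the direction $(\theta,1)$. A disk is the intersection of two opposite domes in every orthonormal frame, so all proofs apply unchanged.

\end{document}
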